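# A short proof of the disconnection upper bound for the Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nitzschner proved the sharp large deviation upper bound for the probability that a level set of the Gaussian free field on $\mathbb Z^d$, $d\ge3$, disconnects the blow-up of an arbitrary compact set from an enclosing box. The known proofs use a two-scale coarse-graining and the solidification estimates of Nitzschner and Sznitman. We give a short proof that uses neither. It rests on a deterministic capacity inequality for cutsets with holes, and on sampling points from an equilibrium measure. The resulting bound is uniform over all lattice sets, after a small polynomial thickening. The method also gives Nitzschner's entropic repulsion bound.

## 1. Introduction

Let $d\ge3$. Let $\varphi$ be the Gaussian free field on $\mathbb Z^d$: the centered Gaussian field whose covariance is the Green function $g(x-y)$ of simple random walk. Write $B(x,r)=\{y\in\mathbb Z^d:|y-x|_\infty\le r\}$ and $F^r=\bigcup_{x\in F}B(x,r)$.

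Fix $M>0$ and a level $\alpha$, and put $S_N=\{x\in\mathbb Z^d:|x|_\infty=\lfloor MN\rfloor\}$. For $U\subset B(0,MN)$, let
$$\mathcal D_N(U)=\{\text{no nearest-neighbour path in }\{\varphi\ge\alpha\}\text{ joins }U\text{ to }S_N\}.$$
For $A\subset\mathbb R^d$ put $A_N=NA\cap\mathbb Z^d$. We write $\operatorname{cap}$ for Brownian capacity and $\operatorname{Cap}$ for random walk capacity. Let $\bar h<\infty$ be Sznitman's threshold for strong percolation, recalled in Section 2.

**Theorem A** (Nitzschner [N, Theorem 3.1]). *Let $A\subset(-M,M)^d$ be compact and let $\alpha<\bar h$. Then*
$$\limsup_{N\to\infty}N^{2-d}\log\mathbb P[\mathcal D_N(A_N)]\le-\frac1{2d}(\bar h-\alpha)^2\operatorname{cap}(\mathring A).$$

### Previous work

Sznitman [S] proved this bound for a cube, by a projection argument that uses convexity. Nitzschner [N] treated general $A$, using the solidification theory for porous interfaces of [NS]. He also proved a lower bound and an entropic repulsion estimate, and the latter was strengthened in [CN]. Duminil-Copin, Goswami, Rodriguez and Severo [DGRS] proved that the critical levels of the model coincide. Hence Theorem A is sharp when $\operatorname{cap}(A)=\operatorname{cap}(\mathring A)$.

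To my knowledge, all existing proofs for general $A$ go through solidification. This includes the recent extension to other Gaussian fields by Chiarini, Muirhead and Nitzschner [CMN], which uses both the coarse-graining and the solidification estimates of [NS].

### What is new

We give a new and elementary proof of Theorem A. It yields the following stronger statement, in which no limiting shape is assumed.

**Theorem 1.** *Let $\alpha<\bar h$ and $0<\theta<1$. As $N\to\infty$, uniformly over all sets $F\subset\mathbb Z^d$ with $F^{N^\theta}\subset B(0,MN)$,*
$$\log\mathbb P\big[\mathcal D_N(F^{N^\theta})\big]\le-\tfrac12(\bar h-\alpha)^2\operatorname{Cap}(F)+o(N^{d-2}).$$

The only inputs are the definition of $\bar h$ and textbook potential theory. No theorem or lemma from [N], [NS], [S] or [DGRS] is used. The machinery of the earlier proofs is replaced by two short lemmas.

- **Lemma 2** states that if $\Sigma\cup T$ separates $F^r$ from infinity, then $\operatorname{Cap}(\Sigma)\ge\operatorname{Cap}(F)-|T|/r$. This replaces the solidification estimates, the second coarse-graining scale, the isoperimetric selection of boxes, and the comparison of discrete and Brownian capacities of porous sets. I have not seen this inequality elsewhere.
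- **Lemma 3** samples a few points from the interface instead of enumerating interfaces. It replaces the counting of interfaces and the Borell–TIS argument by a union bound and the tail of one Gaussian variable.

The sampling in Lemma 3 is Maurey's empirical method [P]. Asselah and Schapira [AS] used a related random extraction, which preserves capacity up to a constant factor. From [S] we keep the idea of splitting the field into a local part, which fails to percolate in few boxes, and a harmonic average, which pays for the disconnection. Stationary splittings whose two parts need not be independent also appear in [MS, CMN].

Sections 3 and 4 contain the whole proof of Theorems 1 and A. Section 5 treats the other two theorems of [N].

## 2. Notation and inputs

Constants $c,C>0$ may depend on all fixed parameters, but not on $N$ or $F$. All $o(\cdot)$ terms are deterministic and uniform in $F$.

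### Potential theory

For finitely supported $\nu:\mathbb Z^d\to\mathbb R$, put
$$\langle\nu,f\rangle=\sum_x\nu(x)f(x),\qquad G\nu=g*\nu,\qquad E(\nu)=\langle\nu,G\nu\rangle.$$
Orient the edges of $\mathbb Z^d$, let $\nabla f(e)$ be the increment of $f$ along $e$, and put
$$\mathcal E(f,f')=\frac1{2d}\sum_e\nabla f(e)\,\nabla f'(e).$$
We use four standard facts; see [LL, Chapters 4 and 6].

**(P1)** $g>0$, and $g(x)=d\,g_{\rm BM}(x)+O(|x|^{-d})$ as $|x|\to\infty$. Here $g_{\rm BM}(x)=\frac{\Gamma(d/2-1)}{2\pi^{d/2}}|x|^{2-d}$ is the Brownian Green function.

**(P2)** $\mathcal E(G\nu,f)=\langle\nu,f\rangle$ whenever $f$ agrees outside a finite set with some $G\nu'$.

**(P3)** A finite set $K$ carries an equilibrium measure $e_K$ of mass $\operatorname{Cap}(K)$. It satisfies $0\le Ge_K\le1$ everywhere and $Ge_K=1$ on $K$. For $K\neq\emptyset$, the minimum of $E$ over probability measures on $K$ is $1/\operatorname{Cap}(K)$, attained at $e_K/\operatorname{Cap}(K)$.

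**(P4)** Start the walk with law $\nu$, and let $\nu'$ be the (possibly defective) law of its first position in a set $K$. By the strong Markov property, $G\nu'\le G\nu$ everywhere, with equality on $K$.

By (P1) and (P3), $\operatorname{Cap}(F)\le CN^{d-2}$ for all $F\subset B(0,MN)$.

### The threshold $\bar h$

For an integer $L\ge1$ and $z\in L\mathbb Z^d$, consider the lattice boxes
$$Q_z=z+[0,L)^d,\qquad Q_z^+=z+[-3L,4L)^d.$$
Let $f:\mathbb Z^d\to\mathbb R$ and $\delta<\gamma$. A *seed* in $Q_z$ is a connected subset of $Q_z\cap\{f\ge\gamma\}$ of diameter at least $L/10$. Call $z$ *$(f,\gamma,\delta)$-good* if:

- $Q_z$ contains a seed; and
- for each $z'\in L\mathbb Z^d$ with $|z'-z|=L$, any seed in $Q_z$ and any seed in $Q_{z'}$ lie in the same component of $Q_z^+\cap\{f\ge\delta\}$.

This property depends only on the values of $f$ in $Q_z^+$. By definition [S, (5.3)], $\bar h$ is the supremum of those $h$ such that, for all $\delta<\gamma<h$,
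$$\mathbb P[\,0\text{ is not }(\varphi,\gamma,\delta)\text{-good}\,]\ \text{ decays faster than every power of }L.\tag{1}$$

## 3. Two lemmas

Let $\Sigma,T\subset\mathbb Z^d$ be finite. Let $W$ be the complement of the infinite component of $\mathbb Z^d\setminus(\Sigma\cup T)$. The set $W$ is finite, and we say that $\Sigma\cup T$ *encloses* each of its subsets.

Suppose that a function $u$ equals a constant $b$ on $\Sigma$. Define its *filling* $\tilde u$ by $\tilde u=b$ on $W$ and $\tilde u=u$ off $W$. Then
$$\nabla\tilde u(e)\in\{0,\nabla u(e)\}\quad\text{for every edge }e\text{ with no endpoint in }T.\tag{2}$$
This is clear if $e$ has two endpoints in $W$ or none. If it has exactly one, that endpoint belongs to $\Sigma\cup T$, hence to $\Sigma$. So $\tilde u=u$ at both ends of $e$.

**Lemma 2 (cutsets with holes).** *Let $r\ge1$ be an integer. If $\Sigma\cup T$ encloses $F^r$, then*
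$$\operatorname{Cap}(\Sigma)\ge\operatorname{Cap}(F)-|T|/r.$$

*Proof.* Let $\mu$ be the convolution of $e_F$ with the uniform probability measure on $B(0,r)$. It has mass $\operatorname{Cap}(F)$ and is supported in $W$.

Put $f=G\mu$. Then $f(x)$ is the average over $B(x,r)$ of the $[0,1]$-valued function $Ge_F$. Moving this cube by one step exchanges one face for another. Therefore
$$|\nabla f|\le\frac1{2r+1},\qquad\mathcal E(f,f)=\langle\mu,f\rangle\le\operatorname{Cap}(F).$$

Put $u=Ge_\Sigma$, so that $\mathcal E(u,u)=\operatorname{Cap}(\Sigma)$, and let $\tilde u$ be its filling with $b=1$. On edges not touching $T$, (2) gives $\nabla f\,\nabla\tilde u\le\frac12(\nabla f)^2+\frac12(\nabla u)^2$. At most $2d|T|$ edges touch $T$, and $|\nabla\tilde u|\le1$ on them. By (P2),
$$\operatorname{Cap}(F)=\langle\mu,\tilde u\rangle=\mathcal E(f,\tilde u)\le\tfrac12\operatorname{Cap}(F)+\tfrac12\operatorname{Cap}(\Sigma)+\frac{|T|}{2r+1}.$$
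Rearranging proves the lemma. ∎

**Lemma 3 (sampling).** *Let $(X_i)_{i\in J}$ be a finite centered Gaussian vector with covariance $\kappa(i,j)$ and variances at most $\sigma^2$. Let $a,v>0$. Let $\mathcal A$ be the event that the set $\{i:X_i\le-a\}$ carries a probability measure $\lambda$ with $\sum_{i,j}\lambda(i)\lambda(j)\kappa(i,j)\le v$. Then for every integer $m\ge1$,*
$$\mathbb P[\mathcal A]\le|J|^m\exp\Big(-\frac{a^2}{2(v+\sigma^2/m)}\Big).$$

*Proof.* Call $(i_1,\dots,i_m)\in J^m$ *admissible* if
$$\frac1{m^2}\sum_{p,q=1}^m\kappa(i_p,i_q)\le v+\frac{\sigma^2}m.$$
The set of admissible tuples is deterministic.

Fix an outcome in $\mathcal A$ and a corresponding $\lambda$, and draw $i_1,\dots,i_m$ independently from $\lambda$. Each of the $m$ terms with $p=q$ is at most $\sigma^2$, and each other term has mean at most $v$. So some admissible tuple has all its entries in the support of $\lambda$. For this tuple, $\frac1m\sum_pX_{i_p}\le-a$.

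For each fixed admissible tuple, $\frac1m\sum_pX_{i_p}$ is a centered Gaussian variable of variance at most $v+\sigma^2/m$. The Gaussian tail bound and a union bound finish the proof. ∎

## 4. Proofs of Theorems 1 and A

Fix $\delta\in(\alpha,\bar h)$ and put
$$a=\delta-\alpha,\qquad r=\lfloor N^\theta/2\rfloor,\qquad L=\lfloor r^{1/(3d)}\rfloor,\qquad R=L^2,\qquad\Lambda=L\mathbb Z^d\cap B(0,2MN).$$
Throughout, $N$ is large.

### Step 1. Splitting the field

Let $\pi_x$ be the exit distribution from $B(x,R)$ of the walk started at $x$. Put
$$\xi_x=\langle\pi_x,\varphi\rangle,\qquad\psi_x=\varphi_x-\xi_x.$$
These fields have three properties.

**(a)** The restrictions of $\psi$ to sets at mutual $\ell^\infty$-distance greater than $2R+1$ are independent.

**(b)** $\operatorname{Var}\xi_x\le CR^{2-d}$.

**(c)** $\operatorname{Cov}(\xi_{x'},\xi_{y'})\le(1+o(1))\,g(x-y)$, uniformly over $x,y\in\mathbb Z^d$, $x'\in B(x,4L)$ and $y'\in B(y,4L)$.

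Indeed, (P4) gives $G\pi_x\le g(x-\cdot)$, with equality outside $B(x,R)$. So $\psi_x$ is uncorrelated with $\varphi$ outside $B(x,R)$. Since $\psi_y$ is a linear function of $\varphi$ on $B(y,R+1)$ and all variables are jointly Gaussian, (a) follows.

Using (P4) twice,
$$\operatorname{Cov}(\xi_x,\xi_y)=\langle\pi_y,G\pi_x\rangle\le G\pi_y(x)\le g(x-y).\tag{3}$$
For $y=x$, the first inequality and (P1) give (b).

For (c), suppose first that $|x-y|>L^{3/2}$. Then $g(x'-y')=(1+o(1))g(x-y)$ by (P1), and (3) applies. If $|x-y|\le L^{3/2}$, then Cauchy–Schwarz, (b) and (P1) give
$$\operatorname{Cov}(\xi_{x'},\xi_{y'})\le CL^{-2(d-2)}\le cL^{-3(d-2)/2}\le g(x-y).$$

### Step 2. The local field fails in few boxes

Put $\varepsilon=(\bar h-\delta)/5$. Call $z\in\Lambda$ *bad* if it is not $(\psi,\delta+3\varepsilon,\delta)$-good. Let $T$ be the union of the boxes $Q_z$ with $z$ bad.

Suppose that $|\xi|\le\varepsilon$ on $Q_z^+$. Then, within $Q_z^+$,
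$$\{\varphi\ge\delta+4\varepsilon\}\subset\{\psi\ge\delta+3\varepsilon\}\subset\{\varphi\ge\delta+2\varepsilon\},\qquad\{\varphi\ge\delta+\varepsilon\}\subset\{\psi\ge\delta\}.$$
If in addition $z$ is both $(\varphi,\delta+4\varepsilon,\delta)$-good and $(\varphi,\delta+2\varepsilon,\delta+\varepsilon)$-good, then $z$ is not bad. By (b),
$$\mathbb P\big[\max\nolimits_{Q_z^+}|\xi|>\varepsilon\big]\le2(7L)^de^{-cR^{d-2}}.$$
Together with (1), this shows that $p=\mathbb P[z\text{ is bad}]$ decays faster than every power of $L$, hence of $N$. In particular $|\Lambda|\,p\le1/N$.

Split $\Lambda$ into its $(3L)^d$ residue classes modulo $3L^2\mathbb Z^d$. Within a class, the boxes $Q_z^+$ are at mutual distance at least $3L^2-7L>2R+1$. By (a), the sites of a class are bad independently. So a given class contains at least $n=N^{d-2}$ bad sites with probability at most $(|\Lambda|p)^n\le N^{-n}$.

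Let $\mathcal B$ be the event that this happens in some class. Since $L^{2d}\le r^{2/3}$,
$$\mathbb P[\mathcal B]\le(3L)^dN^{-N^{d-2}},\qquad\text{and off }\mathcal B,\quad\frac{|T|}r\le t_N:=3^dr^{-1/3}N^{d-2}=o(N^{d-2}).\tag{4}$$

### Step 3. Disconnection produces a cutset with holes

Call $z\in\Lambda$ *low* if $\min_{Q_z^+}\xi\le-a$. Let $\Sigma$ be the union of the boxes $Q_z$ with $z$ low. Write $\mathcal D=\mathcal D_N(F^{N^\theta})$. We claim that
$$\text{on }\mathcal D,\text{ the set }\Sigma\cup T\text{ encloses }F^r.\tag{5}$$

Suppose not. Then some path from $F^r$ to infinity avoids $\Sigma\cup T$. Stop it when it first leaves $B(0,MN+L)$, and let $Q_{z_0},\dots,Q_{z_\ell}$ be the boxes it visits successively. Then $|z_{i+1}-z_i|=L$, and each $z_i$ lies in $\Lambda$ and is neither bad nor low.

In each $Q_{z_i}$ choose a seed for $\psi$ at level $\delta+3\varepsilon$. The seeds in $Q_{z_i}$ and $Q_{z_{i+1}}$ lie in one component of $Q_{z_i}^+\cap\{\psi\ge\delta\}$. On this set, $\varphi=\psi+\xi>\delta-a=\alpha$. So all the seeds lie in one component of $\{\varphi\ge\alpha\}$.

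The first seed lies in $F^{r+L}\subset F^{N^\theta}$, and the last lies outside $B(0,MN)$. This component therefore joins $F^{N^\theta}$ to $S_N$, contradicting $\mathcal D$. This proves (5).

By (4), (5) and Lemma 2,
$$\operatorname{Cap}(\Sigma)\ge k:=\operatorname{Cap}(F)-t_N\qquad\text{on }\mathcal D\setminus\mathcal B.\tag{6}$$

### Step 4. The cost of the low boxes

If $k\le0$, then $\operatorname{Cap}(F)\le t_N$ and the bound in Theorem 1 is trivial. So assume $k>0$, and consider an outcome in $\mathcal D\setminus\mathcal B$.

For each $x\in\Sigma$ choose $x'\in B(x,4L)$ with $\xi_{x'}\le-a$. All these points lie in $J=B(0,3MN)$. Let $\lambda=e_\Sigma/\operatorname{Cap}(\Sigma)$. By (c), (P3) and (6),
$$\sum_{x,y}\lambda(x)\lambda(y)\operatorname{Cov}(\xi_{x'},\xi_{y'})\le(1+o(1))E(\lambda)\le\frac{1+o(1)}k=:v.$$
The image of $\lambda$ under $x\mapsto x'$ thus shows that the event $\mathcal A$ of Lemma 3 occurs for the vector $(\xi_x)_{x\in J}$.

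Apply that lemma with $\sigma^2=CR^{2-d}\le CL^{-2}$ and $m=\lceil N^{d-2}/L\rceil$. Since $L$ grows like a power of $N$,
$$m\log|J|=o(N^{d-2}),\qquad\sigma^2/m=o(N^{2-d}).\tag{7}$$
As $k\le CN^{d-2}$, we have $v+\sigma^2/m=(1+o(1))/k$. Hence
$$\log\mathbb P[\mathcal D\setminus\mathcal B]\le-\tfrac12a^2k+o(N^{d-2})=-\tfrac12a^2\operatorname{Cap}(F)+o(N^{d-2}).$$
Because $\operatorname{Cap}(F)\le CN^{d-2}$, (4) shows that the same bound holds for $\log\mathbb P[\mathcal D]$. For the same reason we may let $\delta\uparrow\bar h$ uniformly in $F$. This proves Theorem 1. ∎

### Proof of Theorem A

We may assume $\mathring A\ne\emptyset$. Put $I(\rho)=\iint g_{\rm BM}(x-y)\rho(x)\rho(y)\,dx\,dy$. The classical energy formula for capacity (see [PS]) reads
$$1/\operatorname{cap}(\mathring A)=\inf_\rho I(\rho),\tag{8}$$
where $\rho$ ranges over continuous probability densities with compact support in $\mathring A$. Such densities suffice because $g_{\rm BM}$ is superharmonic, so radial mollification does not increase the energy of a measure.

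Fix such a $\rho$. Let $\rho_N$ be the probability measure on $\mathbb Z^d$ proportional to $\rho(\cdot/N)$, and let $F$ be its support. Then
$$N^{d-2}E(\rho_N)\to d\,I(\rho).\tag{9}$$
Indeed, by (P1), for small $\tau>0$ the pairs with $|x-y|\le\tau N$ contribute $O(\tau^2)$ in the limit, and the remaining pairs form a Riemann sum.

For large $N$ we have $F^{\sqrt N}\subset A_N$, so $\mathcal D_N(A_N)\subset\mathcal D_N(F^{\sqrt N})$. Also $\operatorname{Cap}(F)\ge1/E(\rho_N)$ by (P3). Theorem 1 with $\theta=1/2$ gives
$$\limsup_NN^{2-d}\log\mathbb P[\mathcal D_N(A_N)]\le-\frac{(\bar h-\alpha)^2}{2d\,I(\rho)}.$$
Optimizing over $\rho$ by (8) completes the proof. ∎

## 5. The companion results

### Entropic repulsion

Let $A$ be as in Theorem A, and let $V$ be a non-empty open set with $\overline V\subset\mathring A$. Let $\eta$ be the uniform probability measure on $V_N$. Put
$$Y=\langle\eta,\varphi\rangle,\qquad w=\limsup_NN^{d-2}E(\eta),\qquad s=\frac d{\operatorname{cap}(\mathring A)},\qquad a_0=\bar h-\alpha.$$
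By (P1), $0<w<\infty$.

**Theorem 4.** *For $\alpha<\bar h$ and all $\Delta,\beta>0$,*
$$\limsup_NN^{2-d}\log\mathbb P\big[\mathcal D_N(A_N)\cap\{Y\ge-a_0+\Delta\}\big]\le-\frac{(a_0+\beta\Delta)^2}{2(s+\beta^2w)}.$$

This is [N, Theorem 4.3] with $w/s$ in place of the constant $c_6$ there. That constant is an asymptotic upper bound for $E(\eta)$ times the capacity of a box containing $A_N$, so $w/s\le c_6$ and nothing is lost. For $\beta=s\Delta/(a_0w)$, the right side equals $-a_0^2/(2s)-\Delta^2/(2w)$, which is the form of the rate found in [CN].

*Proof.* Take $\rho$ as in (8) and put $\mu=\rho_N$. Both $\mu$ and $\eta$ are supported in $B(0,MN)$ and bounded pointwise by $CN^{-d}$. By (P1), $|\nabla g|\le C(1+|x|)^{1-d}$ on the edges at $x$. Summing gives
$$G\mu,\ G\eta\le CN^{2-d},\qquad|\nabla G\mu|,\ |\nabla G\eta|\le CN^{1-d}.\tag{10}$$

Run Steps 1–3 with $\theta=1/2$ and $F=\operatorname{supp}\mu\cup V_N$, and consider an outcome in $\mathcal D_N(A_N)\setminus\mathcal B$. By (4)–(6) and (9), the set $\Sigma\cup T$ encloses $F$, $|T|=o(N^{d-1})$, and $\operatorname{Cap}(\Sigma)\ge cN^{d-2}$.

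*Choice of measure.* Let $\eta'$ be the law of the first position in $\Sigma$ of the walk started from $\eta$. Choose $b$ so that
$$\lambda=\frac{\beta\eta'+b\,e_\Sigma}{1+\beta}$$
has mass one. Then $0<b\le(1+\beta)/\operatorname{Cap}(\Sigma)\le CN^{2-d}$. Put $\nu=(1+\beta)\lambda-\beta\eta$ and $u=G\nu$. By (P3), (P4) and (10), $u=b$ on $\Sigma$, and both $|u|$ and $G\lambda$ are at most $CN^{2-d}$.

*Energy bound.* The filling $\tilde u$ equals $b$ on $F$, so
$$E(\nu)=(1+\beta)b-\beta\langle\eta,u\rangle=\langle\mu,\tilde u\rangle+\beta\langle\eta,\tilde u-u\rangle=\mathcal E(G\mu,\tilde u)+\beta\,\mathcal E(G\eta,\tilde u-u).$$
By (2), on an edge not touching $T$ the combined summand is either $\nabla G\mu\,\nabla u$ or $-\beta\,\nabla G\eta\,\nabla u$. In both cases it is at most
$$\tfrac12\big[(\nabla u)^2+(\nabla G\mu)^2+\beta^2(\nabla G\eta)^2\big].$$
The edges touching $T$ contribute at most $C|T|N^{1-d}N^{2-d}=o(N^{2-d})$. Summing and using $\mathcal E(u,u)=E(\nu)$, we get
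$$E(\nu)\le E(\mu)+\beta^2E(\eta)+o(N^{2-d}).\tag{11}$$

*Sampling.* Put $X_x=(1+\beta)\xi_x-\beta Y$ for $x\in J$, so that $\operatorname{Var}X_x\le CR^{2-d}$. Choose the points $x'$ as in Step 4. By (10),
$$\operatorname{Cov}(\xi_{x'},Y)=\langle\pi_{x'},G\eta\rangle=G\eta(x)+O(RN^{1-d}).$$
Combining this with (c), the bound $E(\lambda)\le CN^{2-d}$, (9) and (11) gives
$$\sum_{x,y}\lambda(x)\lambda(y)\operatorname{Cov}(X_{x'},X_{y'})\le E(\nu)+o(N^{2-d})\le\big(d\,I(\rho)+\beta^2w+o(1)\big)N^{2-d}.$$

If also $Y\ge-a_0+\Delta$, then $X_{x'}\le-a'$ for all $x\in\Sigma$, where $a'=(1+\beta)a-\beta a_0+\beta\Delta$. As $\delta\uparrow\bar h$ we have $a'\to a_0+\beta\Delta$, so we may assume $a'>0$. Lemma 3, (7) and (4) bound the upper limit in the theorem by
$$-\frac{(a')^2}{2\,(d\,I(\rho)+\beta^2w)}.$$
Let $\delta\uparrow\bar h$ and optimize over $\rho$ by (8). ∎

### The lower bound

The proof of [N, Theorem 2.1] is already short. We recall it for completeness, with no claim of novelty.

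Let $h_{**}$ be the threshold above which the probability that $\{\varphi\ge h\}$ connects $0$ to distance $n$ decays stretched-exponentially in $n$; see [S, (1.19)]. Take $\alpha\le h_{**}<h$, and $f\in C_c^\infty(\mathbb R^d)$ with $f\ge1$ near $A$. Put $f_N=f(\cdot/N)$, and let $\mathbb Q$ be the law of $\varphi-(h-\alpha)f_N$.

A union bound over $A_N$ shows that $q_N=\mathbb Q[\mathcal D_N(A_N)]\to1$. By the Cameron–Martin formula, the relative entropy of $\mathbb Q$ with respect to $\mathbb P$ is
$$H_N=\tfrac12(h-\alpha)^2\mathcal E(f_N,f_N)\sim\frac{(h-\alpha)^2}{2d}N^{d-2}\cdot\frac12\int|\nabla f|^2.$$
The entropy inequality gives $\log\mathbb P[\mathcal D_N(A_N)]\ge\log q_N-(H_N+e^{-1})/q_N$. The infimum of $\frac12\int|\nabla f|^2$ over such $f$ is $\operatorname{cap}(A)$. Letting $h\downarrow h_{**}$, we obtain
$$\liminf_NN^{2-d}\log\mathbb P[\mathcal D_N(A_N)]\ge-\frac1{2d}(h_{**}-\alpha)^2\operatorname{cap}(A).$$
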